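\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}

\title{A short proof of the theorem on monochromatic trees\\ in random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buci\'c, Heberle, Letzter and Sudakov showed that, with high probability, however the edges of a random tournament on $N$ vertices are $2$-coloured, each oriented tree of order at most $cN/\sqrt{\log N}$ appears in one colour. We give a short proof of this theorem, and of its asymmetric version for pseudorandom tournaments. The proof does not assume the earlier result for paths. Its main step uses the minimax theorem to find a set of $O(\log N)$ vertices that can complete a red path or a blue tree, wherever the rest of it has been embedded.
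\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question in Ramsey theory asks which graphs appear in a single colour whenever the edges of a given host graph are coloured red and blue. Here the host is a \emph{tournament}, that is, an orientation of a complete graph, and we look for orientations of trees. We write $G\to T$ if each red-blue colouring of the edges of $G$ contains a monochromatic copy of $T$.

The answer depends strongly on the host. By the Gallai--Roy theorem \cite{gallai,roy}, a $2$-coloured tournament of order $N$ has a monochromatic directed path on at least $\sqrt N$ vertices, and for transitive tournaments no more can be guaranteed. Buci\'c, Letzter and Sudakov \cite{bls-trees} extended the lower bound, up to a constant factor, to all oriented trees.

Much more is true in the \emph{random tournament}, whose edges are oriented by independent fair coin tosses. Ben-Eliezer, Krivelevich and Sudakov \cite{bks} found monochromatic directed paths of order $\Omega(N/\log N)$ in it, and observed that no tournament guarantees more than $O(N/\sqrt{\log N})$. Buci\'c, Letzter and Sudakov \cite{bls-paths} closed this gap, and Buci\'c, Heberle, Letzter and Sudakov \cite{bhls} then obtained the same bound for every tree.

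\begin{thm}[\cite{bhls}]\label{thm:main}
For some absolute constant $c>0$, the random tournament $G$ on $N$ vertices has the following property with high probability: $G\to T$ for all oriented trees $T$ of order at most $cN/\sqrt{\log N}$.
\end{thm}

The purpose of this paper is to give a simpler proof. As in \cite{bhls}, we prove an asymmetric statement that needs only pseudorandomness (see Definition~\ref{def:pseudo}).

\begin{thm}[\cite{bhls}]\label{thm:general}
For all $0<\eps<1/2$ and $\sigma>0$ there is $c>0$ with the following property. Let $G$ be a $2$-coloured $(\eps,\sigma\log N)$-pseudorandom tournament on $N\ge2$ vertices, and let $0<n,m\le cN$ satisfy $nm\le c^2N^2/\log N$. Then $G$ contains red copies of all oriented trees of order at most $n$, or blue copies of all oriented trees of order at most $m$.
\end{thm}

Most of the work in \cite{bhls} goes into the case where one of the trees is a directed path. That argument branches according to the lengths of the blue cycles, and uses three decompositions of the tree and several auxiliary coloured digraphs. It also relies on the path theorem of \cite{bls-paths} and on the bound for directed Ramsey numbers of trees from \cite{bls-trees}. We replace all of this by one lemma, Lemma~\ref{lem:step}, and a direct induction. The only results we quote without proof are Chernoff's inequality, the minimax theorem and the Gallai--Roy theorem. In particular, we also obtain a new proof of the path theorem.

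Several of our ingredients have earlier sources. Setting aside a set that every other vertex can reach, and attaching a leaf there at the end, is a known approach to Burr's conjecture on trees in digraphs of large chromatic number. See Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{ahlrt}, Naia \cite{naia}, and Fan, Lu and Chen \cite{flc}, who obtain such sets by rounding fractional ones. Sampling from an optimal mixed strategy goes back to Alth\"ofer \cite{althofer} and to Lipton and Young \cite{ly}, and a game on measures of bounded density appears in the minimax proof of the hard-core lemma \cite{impagliazzo}. Our passage from `tree vs.\ path' to `tree vs.\ tree' is a condensed form of the one in \cite[Section~5]{bhls}. It uses the same cores, in-out split and mindegree pairs (see also \cite{bls-trees,burr}), which we organise around a single gluing lemma. The main new contribution is Section~\ref{sec:path}.

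\subsection{Organisation of the paper}

Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prereq} collects the tools. Section~\ref{sec:path} treats a directed tree against a directed path, and Section~\ref{sec:tree} deduces Theorems~\ref{thm:main} and~\ref{thm:general}.

All trees are oriented. A rooted tree is \emph{out-directed} if its edges point away from the root, \emph{in-directed} if they point towards it, and \emph{directed} in either case. A \emph{leaf} of a rooted tree is a vertex without children, and every vertex counts as its own descendant. We identify a vertex set with the coloured tournament that it induces. Logarithms are binary, and the constants are not optimised.

\section{Overview}\label{sec:overview}

Let $k$ be of order $\log N$, and suppose for simplicity that both trees have order $n$. We want to show that $O(n\sqrt k)$ vertices suffice.

\subsubsection*{Tree vs.\ path}

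We look for a red directed path or a blue out-directed tree. In any vertex set we find a subset $S$ of size $O(k)$ with one of two properties. Either every other vertex can be extended into $S$ by a red path of order about $\sqrt k$, or every other vertex can be extended into $S$ by any blue out-directed tree of that order. We set $S$ aside, cut the corresponding piece off the path or the tree, and repeat. One of the two is used up after $O(n/\sqrt k)$ rounds, at a total cost of $O(n\sqrt k)$ vertices.

The set $S$ comes from a zero-sum game on the blue edges. One outcome is a small set in which almost all vertices, including its own, have many blue out-neighbours. There the blue piece embeds greedily. The other outcome is a small set that sends very few blue edges, and hence many red ones, to almost every vertex. In that case we find one of the two pieces using the Gallai--Roy theorem.

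\subsubsection*{Tree vs.\ tree}

Suppose that both trees are absent. Then both colours are dense in every large set. This lets us glue trees together across a cut whose edges all point the same way, at the cost of a constant factor. The previous part supplies long directed paths in both colours, and induction supplies all much smaller trees in one of the colours. Every tree can be assembled from these by a bounded number of gluings, which gives a contradiction.

\section{Prerequisites}\label{sec:prereq}

We quote three classical results.
\begin{itemize}
\item \emph{Chernoff's inequality} \cite[Chapter~2]{jlr}. If $\xi$ is a sum of independent indicator variables with mean $\mu$, then $\mathbb P(\xi\le\mu/2)\le e^{-\mu/8}$, and $\mathbb P(\xi\ge2\nu)\le e^{-\nu/3}$ for all $\nu\ge\mu$.
\item \emph{The minimax theorem} \cite{vn}. If $\Phi(x,y)$ is bilinear and $x,y$ range over non-empty polytopes, then $\max_y\min_x\Phi(x,y)=\min_x\max_y\Phi(x,y)$.
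\item \emph{The Gallai--Roy theorem} \cite{gallai,roy}. An oriented graph with no directed path on $a$ vertices has chromatic number less than $a$.
\end{itemize}

The following notion, and the lemma after it, are taken from \cite{bls-paths}.

\begin{defn}\label{def:pseudo}
A tournament is \emph{$(\eps,k)$-pseudorandom} if, whenever $A$ and $B$ are disjoint vertex sets with $|A|,|B|\ge k$, at least $\eps|A||B|$ edges are directed from $A$ to $B$.
\end{defn}

\begin{lem}\label{lem:random}
With high probability, the random tournament on $N$ vertices is $(1/4,40\log N)$-pseudorandom.
\end{lem}

\begin{proof}
Fix the sizes of $A$ and $B$, both at least $40\log N$, and let $a$ be the larger. There are at most $N^{2a}$ such pairs. By Chernoff's inequality, each fails with probability at most $e^{-|A||B|/16}\le N^{-3a}$. Summing over the sizes bounds the failure probability by $N^{2-40\log N}$.
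\end{proof}

From now on, $G$ is a $2$-coloured $(\eps,k)$-pseudorandom tournament on $N\ge2$ vertices, where $1/\eps\ge2$ and $k\ge20\log N$ are integers. These assumptions are preserved by swapping the colours and by reversing all edges. We put $h=8k/\eps$.

\begin{obs}\label{obs:red}
Let $P,Q\subseteq V(G)$ be disjoint, with $|P|\ge h$. Suppose that every vertex of $Q$ has at most $4k$ blue in-neighbours in $P$, or that every vertex of $P$ has at most $4k$ blue out-neighbours in $Q$. Then fewer than $h$ vertices of $Q$ have fewer than $\eps|P|/2$ red in-neighbours in $P$.
\end{obs}

\begin{proof}
Suppose that there are $h$ such vertices. From $P$ they receive fewer than $\eps h|P|/2$ red edges, and at most $4k\max(h,|P|)=\eps h|P|/2$ blue edges. This contradicts pseudorandomness.
\end{proof}

The next lemma holds in any $2$-coloured tournament. It combines the Gallai--Roy theorem with the median order argument of Havet and Thomass\'e \cite{ht}, which we include for completeness.

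\begin{lem}\label{lem:local}
Let $a,b$ be positive integers. A set of at least $4ab$ vertices with no red directed path on $a$ vertices contains a blue copy of every out-directed tree of order at most $2b$.
\end{lem}

\begin{proof}
By the Gallai--Roy theorem, some $4b$ vertices span only blue edges. Order them as $v_1,\dots,v_{4b}$ so as to maximise the number of forward edges. For $p<q$, at least half of $v_{p+1},\dots,v_q$ are out-neighbours of $v_p$, since otherwise moving $v_p$ to just after $v_q$ would improve the order.

List the vertices of the tree as $u_1,u_2,\dots$, with parents before children. We embed them in turn, placing $u_t$ among $v_1,\dots,v_{2t-1}$. Suppose that the parent of $u_t$ lies at $v_p$. Among $v_{p+1},\dots,v_{2t-1}$ there are at least $t-(p+1)/2$ out-neighbours of $v_p$. Only those $u_r$ with $p/2+1\le r\le t-1$ can lie in this interval, and there are at most $t-1-p/2$ of them. So one of the out-neighbours is free for $u_t$.
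\end{proof}

\section{Tree vs.\ path}\label{sec:path}

Write $f(n,m)=n+m+k+\sqrt{nmk}$ and $C_1=2^{20}/\eps^2$. This section proves the following.

\begin{thm}\label{thm:path}
Let $n,m\ge1$ be real. Every set of at least $C_1f(n,m)$ vertices of $G$ contains a red directed path on at least $n$ vertices, or blue copies of all directed trees of order at most $m$.
\end{thm}

\subsection{A dichotomy for the blue edges}

\begin{lem}\label{lem:game}
Let $L$ be a positive multiple of $k$, let $M=4L^2/k$, and let $U\subseteq V(G)$ have at least $M$ vertices. Then there are $A,X\subseteq U$ with $|A|+|X|\le3M$ such that one of the following holds.
\begin{enumerate}[(i)]
\item Every vertex of $U\setminus X$ has at least $L$ blue out-neighbours in $A\setminus X$.
\item $|A|\ge L/2$, and every vertex of $U\setminus X$ has at most $2k$ blue in-neighbours in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
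Let $x$ and $y$ range over the weightings in $[0,1]^U$ of total weight $L$ and $M$, respectively. Put $\Phi(x,y)=\sum x_uy_v$, where the sum is over the blue edges $u\to v$ in $U$. By the minimax theorem, one of two cases occurs.

Suppose first that some $y$ satisfies $\Phi(x,y)\ge4L^2$ for all $x$. Let $X$ consist of the vertices whose blue out-neighbourhood has $y$-weight less than $4L$. Then $|X|<L$, as otherwise we could take $x$ to be the indicator of $L$ vertices of $X$. Put each $v\in U$ into $A$ independently with probability $y_v$. With positive probability, $|A|\le2M$ and every vertex of $U\setminus X$ has at least $2L$ blue out-neighbours in $A$. This gives (i).

Otherwise, some $x$ satisfies $\Phi(x,y)\le4L^2=kM$ for all $y$. Let $X$ consist of the vertices whose blue in-neighbourhood has $x$-weight more than $k$. Then $|X|<M$, as otherwise we could take $y$ to be the indicator of $M$ vertices of $X$. Put each $u\in U$ into $A$ independently with probability $x_u$. With positive probability, $L/2\le|A|\le2L$ and every vertex of $U\setminus X$ has at most $2k$ blue in-neighbours in $A$. This gives (ii).

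In both cases the probability is positive because there are at most $N+2$ bad events, and by Chernoff's inequality each has probability at most $e^{-k/8}\le N^{-3}$.
\end{proof}

\subsection{Setting aside one piece}

Let $s=2^{16}k/\eps^2$.

\begin{lem}\label{lem:step}
Let $a,b$ be positive integers with $ab\le k$. Every $U\subseteq V(G)$ has a subset $S$ of size at most $s$ for which one of the following holds.
\begin{enumerate}
\item[\textup{(R)}] Every $v\in U\setminus S$ is the last vertex of a red directed path with $a$ edges in $S\cup\{v\}$.
\item[\textup{(B)}] For every $v\in U\setminus S$, every out-directed tree of order at most $2b$ has a blue copy in $S\cup\{v\}$ with root $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=6h$ and $M=4L^2/k=9216k/\eps^2$. We may assume that $|U|>s\ge M$, since otherwise $S=U$ works. Take $A$ and $X$ from Lemma~\ref{lem:game}. In each case below, $S$ consists of $A\cup X$ and at most $5h/\eps$ further vertices, so $|S|\le4M\le s$.

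If outcome (i) holds, then $S=A\cup X$ satisfies (B): as $L\ge2b$, we can grow the tree greedily from $v$ inside $A\setminus X$.

So assume (ii). Then $|A|\ge3h$, and every vertex of $W=U\setminus(A\cup X)$ has at most $2k$ blue in-neighbours in $A$. For $P\subseteq A$, let $X_P$ be the set of vertices of $W$ with fewer than $4k$ red in-neighbours in $P$. By Observation~\ref{obs:red},
\begin{equation}\label{eq:XP}
|X_P|<h\qquad\text{whenever }|P|\ge h.
\end{equation}
Let $E$ be the set of last vertices of red directed paths on $a$ vertices in $A$, and let $Z=A\setminus E$. Note that $Z$ contains no such path. Let $Y$ be the set of vertices of $W$ with fewer than $4k$ blue out-neighbours in $Z$.

\medskip\noindent\textbf{Case 1. $|E|\ge h$.}
Take $S=A\cup X\cup X_E$, which is small enough by \eqref{eq:XP}. Every $v\in U\setminus S$ has a red in-neighbour in $E$, so (R) holds.

\medskip\noindent\textbf{Case 2. $|Y|<4h/\eps$.}
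Take $S=A\cup X\cup Y$. Every $v\in U\setminus S$ has at least $4k\ge4ab$ blue out-neighbours in $Z$. By Lemma~\ref{lem:local}, they contain a blue copy of any out-directed tree of order at most $2b$. Replacing its root by $v$ gives (B).

\medskip\noindent\textbf{Case 3. $|E|<h$ and $|Y|\ge4h/\eps$.}
Now $|Z|\ge2h$. Choose $Y'\subseteq Y$ of size $4h/\eps$, and let $Z'$ be the set of vertices of $Z$ with at least $2h$ red in-neighbours in $Y'$. Observation~\ref{obs:red}, with $P=Y'$ and $Q=Z$, gives $|Z'|\ge h$. Hence $|X_{Z'}|<h$ by \eqref{eq:XP}. Take $S=A\cup X\cup X_{Z'}\cup Y'$.

Every vertex of $W\setminus X_{Z'}$ has at least $4k\ge a$ red in-neighbours in $Z'$, and every vertex of $Z'$ has at least $h\ge a$ red in-neighbours in $Y'\setminus X_{Z'}$. So from any $v\in U\setminus S$ we can greedily grow a red path backwards for $a$ steps, alternating between $Z'$ and $Y'\setminus X_{Z'}$. Thus (R) holds.
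\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Reversing all edges if necessary, it suffices to consider out-directed trees. Write $f=f(n,m)$, $a=\lceil nk/(3f)\rceil$ and $b=\lceil mk/(3f)\rceil$. Then
\[
ab\le\frac{nmk^2}{9f^2}+\frac{(n+m)k}{3f}+1\le\frac k9+\frac k3+1\le k .
\]
We prove the following by induction on $i+j$, for integers $i,j\ge0$.
\begin{quote}
If $|U|>(i+j)s$ and $T$ is an out-directed tree with at most $jb$ edges, then $U$ contains a red directed path with $ia$ edges or a blue copy of $T$.
\end{quote}
The theorem follows on taking $i=j=\lceil3f/k\rceil\le4f/k$, as then $ia\ge n$, $jb\ge m$ and $(i+j)s<C_1f$.

If $i=0$ or $j=0$, a single vertex suffices. Otherwise take $S$ from Lemma~\ref{lem:step}, so that $|U\setminus S|>(i+j-1)s$.

Suppose that (R) holds. By induction, $U\setminus S$ contains a blue $T$ or a red directed path with $(i-1)a$ edges. In the latter case, (R) extends the path backwards from its first vertex by $a$ edges.

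Suppose that (B) holds. We write $T$ as the union of out-directed trees $T'$ and $T''$ that share only the root $u$ of $T''$, where $T''$ has order at most $2b$ and $T'$ has at most $(j-1)b$ edges. If $T$ has at most $b$ vertices, take $T''=T$ and let $T'$ be its root. Otherwise, let $u$ be a vertex with more than $b$ descendants that is as far from the root as possible. Each child of $u$ has at most $b$ descendants, so some of the subtrees below $u$ have between $b$ and $2b-1$ vertices in total. Together with $u$ they form $T''$, and deleting them from $T$ leaves $T'$.

By induction, $U\setminus S$ contains a red directed path with $ia$ edges or a blue $T'$. In the latter case, (B) attaches a blue $T''$ at the image of $u$, completing a blue $T$.
\end{proof}

\section{Tree vs.\ tree}\label{sec:tree}

Let $\lambda=32/\eps$. We say that a tree $T$ is \emph{$t$-unavoidable} in a set $U$ if every subset of $U$ with at least $t$ vertices contains a red copy of $T$. The same notion for blue copies is called \emph{$t$-unavoidable in blue}.

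\subsection{Gluing trees}

Throughout this subsection, $n,m\ge1$ and $t\ge n+m+k$ are real, and $U\subseteq V(G)$ is a set in which some tree of order at most $m$ has no blue copy. Unavoidability refers to $U$.

\begin{lem}\label{lem:glue}
Let $T$ be a tree of order at most $n$, and let $V(T)=P\cup Q$ be a partition with no edge directed from $Q$ to $P$. If all components of $T[P]$ and $T[Q]$ are $t$-unavoidable, then $T$ is $\lambda t$-unavoidable.
\end{lem}

\begin{proof}
Let $W\subseteq U$ have size $w\ge\lambda t$. Every non-empty subset of $W$ has a vertex with fewer than $m$ blue out-neighbours or fewer than $m$ blue in-neighbours in that subset, since otherwise all trees of order at most $m$ would embed greedily in blue. Delete such vertices from $W$ one at a time, until a set $J$ of size $\lfloor w/2\rfloor\ge w/3$ remains. There is a set $I$ of at least $w/4$ deleted vertices that all have fewer than $m$ blue out-neighbours in $J$, or all have fewer than $m$ blue in-neighbours in $J$. By pseudorandomness, the number of red edges between $I$ and $J$ in the corresponding direction is at least
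\[
|I|(\eps|J|-m)\ge\frac w4\cdot\frac{\eps w}4\ge2tw .
\]
From the bipartite graph formed by these edges, repeatedly delete vertices of degree less than $2t$. This cannot remove all the edges. So we obtain non-empty sets $A,B\subseteq W$ such that every vertex of $A$ has at least $2t$ red out-neighbours in $B$, and every vertex of $B$ has at least $2t$ red in-neighbours in $A$.

We embed the components of $T[P]$ in $A$ and those of $T[Q]$ in $B$. We take them in an order in which each component after the first is joined to the earlier ones by exactly one edge of $T$. The first can be embedded because $|A|,|B|\ge t$. For a later component of $T[Q]$, the joining edge starts at a vertex already embedded in $A$. That vertex has at least $2t-n\ge t$ unused red out-neighbours in $B$, and we embed the component among them. Components of $T[P]$ are handled in the same way, using in-neighbours in $A$.
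\end{proof}

\begin{cor}\label{cor:glue}
Let $K$ be a positive integer. The following hold for trees of order at most $n$.
\begin{enumerate}[(i)]
\item If all directed paths are $t$-unavoidable, then all directed trees with at most $K$ leaves are $\lambda^Kt$-unavoidable.
\item If all directed trees that have at most $K$ leaves or at most $n/K$ vertices are $t$-unavoidable, then all directed trees are $\lambda t$-unavoidable.
\item If all directed trees are $t$-unavoidable, then all trees are $\lambda t$-unavoidable.
\end{enumerate}
\end{cor}

\begin{proof}
In each part we describe the partition to which Lemma~\ref{lem:glue} is applied.

(i) A directed tree with one leaf is a directed path. If there are more leaves, pick one and cut the edge leading to it from its nearest ancestor with at least two children. This leaves a directed path and a directed tree with one leaf fewer. Now use induction on the number of leaves.

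(ii) The \emph{core} of a directed tree consists of the vertices with more than $n/K$ descendants. If it is non-empty, it is a directed subtree containing the root. Its leaves have disjoint sets of descendants, so there are at most $K$ of them. The components outside the core have at most $n/K$ vertices each. The edges between the core and the rest all point away from the core, or all point towards it.

(iii) Root the tree anywhere. Let $P$ consist of the vertices whose edge to their parent points towards the parent, and let $Q$ consist of all other vertices. No edge is directed from $Q$ to $P$. The components of $T[P]$ are in-directed, and those of $T[Q]$ are out-directed.
\end{proof}

\subsection{General trees}

Put
\[
K=\lambda^8,\qquad C=\lambda^{K+5}C_1,\qquad F(n,m)=n+m+\sqrt{nmk}+k\sqrt{n+m}.
\]
Then $C$ depends only on $\eps$. We have $F(n/K,m/K)\le F(n,m)/\lambda^4$, and $F(n,m)\ge f(n,m)$ when $n,m\ge1$.

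\begin{thm}\label{thm:tree}
Let $n,m>0$ be real. Every set $U$ of at least $CF(n,m)$ vertices of $G$ contains red copies of all trees of order at most $n$, or blue copies of all trees of order at most $m$.
\end{thm}

\begin{proof}
We use induction on $\lfloor n\rfloor$. The statement is vacuous if $n<1$ or $m<1$, so let $n,m\ge1$ and write $f=f(n,m)$. Suppose that $U$ misses a red tree of order at most $n$ and a blue tree of order at most $m$. The same is then true of all its subsets.

\medskip\noindent\textbf{Step 1. Paths in both colours.}
Suppose that $W\subseteq U$ has no red directed path on $\lfloor n\rfloor$ vertices. By Theorem~\ref{thm:path}, all directed trees of order at most $m$ are $C_1f$-unavoidable in blue in $W$. By Corollary~\ref{cor:glue}(iii), with the colours swapped, all trees of order at most $m$ are $\lambda C_1f$-unavoidable in blue in $W$. One of these trees is missing, so $|W|<\lambda C_1f$.

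Thus all directed paths of order at most $n$ are $\lambda C_1f$-unavoidable in $U$. Symmetrically, all directed paths of order at most $m$ are $\lambda C_1f$-unavoidable in blue in $U$.

\medskip\noindent\textbf{Step 2. Small trees in one colour.}
We claim that there is a set $U'\subseteq U$ of size at least $|U|/\lambda^2$ in which, for $t=|U'|/\lambda^2$, either all trees of order at most $n/K$ are $t$-unavoidable, or all trees of order at most $m/K$ are $t$-unavoidable in blue.

Indeed, if the first option fails for $U$ itself, then some $U'\subseteq U$ of size at least $|U|/\lambda^2$ misses a red tree of order at most $n/K$. For this set, $t\ge|U|/\lambda^4\ge CF(n/K,m/K)$, so the second option holds by induction. The two colours play symmetric roles from here on, so we may assume the first option.

\medskip\noindent\textbf{Step 3. Gluing.}
We apply Corollary~\ref{cor:glue} in $U'$ to trees of order at most $n$. Note that $t\ge|U|/\lambda^4\ge\lambda^{K+1}C_1f$. By Step~1 and part (i), the directed trees with at most $K$ leaves are $t$-unavoidable. By Step~2 and part (ii), all directed trees are $\lambda t$-unavoidable. By part (iii), all trees are $\lambda^2t$-unavoidable. Since $\lambda^2t=|U'|$, the set $U'$ contains red copies of all trees of order at most $n$, a contradiction.
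\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Pseudorandomness is preserved when $\eps$ decreases or $k$ increases. So we may assume that $1/\eps$ is an integer, and take $k=\lceil\max(\sigma,20)\log N\rceil$. Then $k\le\sigma'\log N$, where $\sigma'=\max(\sigma,20)+1$. Using the bounds on $n$ and $m$, and $\log N\le2\sqrt N$, we get
\[
F(n,m)\le\bigl(2c+c\sqrt{\sigma'}+2\sigma'\sqrt{2c}\bigr)N .
\]
This is at most $N/C$ if $c$ is small enough in terms of $\eps$ and $\sigma$. Theorem~\ref{thm:tree}, with $U=V(G)$, now gives Theorem~\ref{thm:general}. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:random} and the case $n=m=cN/\sqrt{\log N}$.
\end{proof}

\section{Concluding remarks and open problems}

The factor $\sqrt{\log N}$ has a single source in this proof. Each round of Section~\ref{sec:path} spends $O(k)$ vertices, and Lemma~\ref{lem:local} lets it gain $a$ red or $b$ blue edges as long as $ab\le k$. The colouring in \cite{bks} shows that this trade-off cannot be improved in the symmetric case by more than a constant factor.

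The constant $c$ that we obtain is very small, because Corollary~\ref{cor:glue}(i) loses a factor of $\lambda^K$. For directed paths, Theorem~\ref{thm:path} applies directly and its constant is polynomial in $1/\eps$. A version of Lemma~\ref{lem:step} for pieces of arbitrary orientation could make Section~\ref{sec:tree} unnecessary, but we do not know whether a suitable one holds.

Our argument does not settle the questions raised in \cite{bhls} about more colours, or about bounds that take into account the longest directed path in the tree. With three or more colours, Lemma~\ref{lem:game} still applies to each colour, but a shortage of edges in one colour no longer forces many edges in a specified other colour.

\begin{thebibliography}{99}

\bibitem{ahlrt}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomass\'e, \emph{Oriented trees in digraphs}, Discrete Math. \textbf{313} (2013), 967--974.

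\bibitem{althofer}
I.~Alth\"ofer, \emph{On sparse approximations to randomized strategies and convex combinations}, Linear Algebra Appl. \textbf{199} (1994), 339--355.

\bibitem{bks}
I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser. B \textbf{102} (2012), 743--755.

\bibitem{bhls}
M.~Buci\'c, S.~Heberle, S.~Letzter and B.~Sudakov, \emph{Monochromatic trees in random tournaments}, Combin. Probab. Comput. \textbf{29} (2020), 318--345; arXiv:1809.07089.

\bibitem{bls-trees}
M.~Buci\'c, S.~Letzter and B.~Sudakov, \emph{Directed Ramsey number for trees}, J. Combin. Theory Ser. B \textbf{137} (2019), 145--177.

\bibitem{bls-paths}
M.~Buci\'c, S.~Letzter and B.~Sudakov, \emph{Monochromatic paths in random tournaments}, Random Structures Algorithms \textbf{54} (2019), 69--81.

\bibitem{burr}
S.~A.~Burr, \emph{Antidirected subtrees of directed graphs}, Canad. Math. Bull. \textbf{25} (1982), 119--120.

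\bibitem{flc}
L.~Fan, J.~Lu and Y.~Chen, \emph{A near-linear upper bound for Burr's conjecture}, arXiv:2609.18175 (2026).

\bibitem{gallai}
T.~Gallai, \emph{On directed paths and circuits}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 115--118.

\bibitem{ht}
F.~Havet and S.~Thomass\'e, \emph{Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture}, J. Graph Theory \textbf{35} (2000), 244--256.

\bibitem{impagliazzo}
R.~Impagliazzo, \emph{Hard-core distributions for somewhat hard problems}, Proc. 36th IEEE Symposium on Foundations of Computer Science, 1995, 538--545.

\bibitem{jlr}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{ly}
R.~J.~Lipton and N.~E.~Young, \emph{Simple strategies for large zero-sum games with applications to complexity theory}, Proc. 26th ACM Symposium on Theory of Computing, 1994, 734--740.

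\bibitem{naia}
T.~Naia, \emph{Trees contained in every orientation of a graph}, Electron. J. Combin. \textbf{29} (2022), P2.26.

\bibitem{vn}
J.~von Neumann, \emph{Zur Theorie der Gesellschaftsspiele}, Math. Ann. \textbf{100} (1928), 295--320.

\bibitem{roy}
B.~Roy, \emph{Nombre chromatique et plus longs chemins d'un graphe}, Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle \textbf{1} (1967), 129--132.

\end{thebibliography}

\end{document}
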